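\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{How to complete Dyson's transference inequality \\ with the help of random lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\vol}{vol}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bPsi}{\underline{\Psi}}
\newcommand{\btau}{\pmb\tau}
\newcommand{\bth}{\pmb\theta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
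\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
We find complete systems of transference inequalities for regular Diophantine exponents in three settings. We describe the joint spectrum of the exponents of a matrix and its transpose for all weights at once, the joint spectrum of the intermediate exponents of a matrix and all its submatrices, and the joint spectrum of the lower Schmidt exponents of the second type of a lattice along an arbitrary family of rays. The results hold in every dimension.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a real $n\times m$ matrix with rows $\bth_1,\ldots,\bth_n$, and let $d=m+n$. We are interested in approximate integer solutions to the system
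\[ \Theta\vec x=\vec y. \]
Each variable and each error may be measured on a scale of its own, which leads to the following object. We write $|\cdot|$ for the sup-norm and $\|\cdot\|$ for the distance to the nearest integer.

\begin{definition} \label{def:cone}
The \emph{approximation cone} $\cS(\Theta)$ is the set of all $(\vec a,\vec b)\in\R_{>0}^m\times\R_{>0}^n$ for which there is an $\e>0$ such that the system
\[ |x_i|\leq t^{a_i-\e}\quad(1\leq i\leq m),\qquad\|\bth_j\vec x\|\leq t^{-b_j-\e}\quad(1\leq j\leq n) \]
has a nonzero solution $\vec x\in\Z^m$ for an unbounded set of $t$.
\end{definition}

Here and below a cone is a set invariant under positive dilations. Denote by $\cW$ the set of \emph{weights}, i.e. of the pairs $(\vec a,\vec b)$ as above with $\sum a_i=\sum b_j=1$. The regular exponent of $\Theta$ with weights $(\vec a,\vec b)$ is the supremum of the $\gamma$ with $(\vec a,\gamma\vec b)\in\cS(\Theta)$. So the open cone $\cS(\Theta)$ carries all the regular weighted exponents.

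The exponents of $\Theta$ and of its transpose $\tr\Theta$ are related by the inequalities of A.~Khintchine \cite{khintchine} and F.~Dyson \cite{dyson}. Following W.~Schmidt \cite{schmidt_annals}, M.~Laurent and Y.~Bugeaud \cite{laurent}, \cite{bugeaud_laurent} split the former into chains of inequalities for intermediate exponents. O.~German \cite{german_split}, \cite{german_acta} did so for the latter, by means of the parametric geometry of numbers of W.~Schmidt and L.~Summerer \cite{schmidt_summerer}. His argument applies to any lattice and any path in the diagonal group.

It is natural to ask whether such a list of inequalities is complete, that is, whether every solution is realized. For $m=1$ and equal weights this was Laurent's question, answered by D.~Roy \cite{roy_spectrum}. The realization theorems of parametric geometry of numbers (\cite{roy_annals}, \cite{dfsu}, \cite{solan}) deal with one lattice moving along one ray. They do not tell what happens at the same time for other weights, other rays, or subsystems.

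The purpose of this paper is to answer three such questions for regular exponents. Theorem \ref{t:weights} describes all the pairs $(\cS(\Theta),\cS(\tr\Theta))$. Theorem \ref{t:submatrices} shows that the intermediate exponents of all the submatrices of $\Theta$ are constrained only by the known inequalities for each submatrix and by interlacing. Theorem \ref{t:rays} describes the joint spectrum for a lattice and any family of rays. In each case the inequalities are elementary, and the main point is the converse statement.

Sections \ref{sec:schmidt} and \ref{sec:transposed} express the exponents in terms of numbers of lattice points. In Section \ref{sec:gluing} we show how to combine countably many random constructions, each supplying one good approximation, and in Section \ref{sec:random} we give these constructions. The Theorems are stated and proved in Sections \ref{sec:weights}--\ref{sec:rays}.

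\section{Schmidt's exponents and the number of lattice points} \label{sec:schmidt}

Let $\La$ be a unimodular lattice in $\R^d$ and let $\La^\ast$ be its dual. For $\btau\in\R^d$ set
\[ \cB(\btau)=\big\{\vec z\in\R^d \,\big|\, |z_i|\leq e^{\tau_i},\ i=1,\ldots,d\big\},\qquad v(\btau)=\tau_1+\ldots+\tau_d. \]
If $\lambda_1\leq\ldots\leq\lambda_d$ are the successive minima of $\cB(\btau)$ with respect to $\La$, we put
\[ L_p(\La,\btau)=\ln\lambda_1+\ldots+\ln\lambda_p,\qquad p=0,\ldots,d. \]
This is a convex function of $p$, and $L_0=0$. We shall use four classical facts due to Minkowski and Mahler (see \cite{schmidt_DA}, Chapter IV), in which the constants depend only on $d$:
\begin{align}
& L_d(\La,\btau)=-v(\btau)+O(1), \label{eq:minkowski} \\
& e^{L_p(\La,\btau)}\asymp\min_{\vec Z\in\wedge^p(\La)\setminus\{0\}}\ \max_\sigma\,|Z_\sigma|\exp\Big(-\sum_{i\in\sigma}\tau_i\Big), \label{eq:compound} \\
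& L_p(\La^\ast,-\btau)=L_{d-p}(\La,\btau)+v(\btau)+O(1), \label{eq:dual} \\
& \#\big(\La\cap e^t\cB(\btau)\big)\asymp\prod_{i=1}^d\max(1,e^t/\lambda_i)=\max_{0\leq p\leq d}e^{pt-L_p(\La,\btau)}. \label{eq:count}
\end{align}
In \eqref{eq:compound} the $Z_\sigma$ are the coordinates of $\vec Z$, indexed by the $p$-element subsets of $\{1,\ldots,d\}$. Relation \eqref{eq:count} is seen in a reduced basis.

Let $\cT$ be the hyperplane $v(\btau)=0$. The following Definition is the one given in \cite{german_split}, for the path $s\mapsto s\btau$.

\begin{definition}
The \emph{$p$-th lower Schmidt exponent of the second type} of $\La$ along $\btau\in\cT$ is
\[ \bPsi_p(\La,\btau)=\liminf_{s\to+\infty}\frac{L_p(\La,s\btau)}{s}\,. \]
\end{definition}

Owing to \eqref{eq:count}, all the $L_q$ can be bounded from below by counting vectors, with no need to count subspaces. We denote expectation by $\E$.

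\begin{proposition} \label{prop:tent}
Let $\btau\in\R^d$, $v=v(\btau)$, $1\leq p\leq d-1$, and $h\leq-pv/d$. Let $\ell$ be the function which is affine on $[0,p]$ and on $[p,d]$, with $\ell(0)=0$, $\ell(p)=h$, $\ell(d)=-v$. Suppose that a random unimodular lattice $\La$ satisfies
\[ \E\,\#\big(\La\cap e^t\cB(\btau)\big)\leq M\big(1+e^{pt-h}+e^{dt+v}\big) \]
whenever $t$ is one of the two slopes of $\ell$. Then
\[ \E\,e^{-L_q(\La,\btau)}\ll Me^{-\ell(q)},\qquad q=0,\ldots,d. \]
\end{proposition}

\begin{proof}
The function $\ell$ is convex. If $t$ is its slope on the segment containing $q$, then $kt-\ell(k)$ is maximal at $k=q$. Hence the expected number of points is at most $3Me^{qt-\ell(q)}$. By \eqref{eq:count} the number of points is $\gg e^{qt-L_q}$.
\end{proof}

\section{Transposed system} \label{sec:transposed}

The lattice
\[ \La_\Theta=\big\{(\vec x,\Theta\vec x-\vec y) \,\big|\, \vec x\in\Z^m,\ \vec y\in\Z^n\big\} \]
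depends only on $\Theta$ modulo $1$, so we regard $\Theta$ as a point of the torus $(\R/\Z)^{nm}$. Up to a permutation of coordinates and changes of signs, $\La_\Theta^\ast$ is $\La_{\tr\Theta}$.

For $\vec z=(\vec a,\vec b)\in\R_{\geq0}^m\times\R_{\geq0}^n$ put $\tr{\vec z}=(\vec b,\vec a)$, $\Delta(\vec z)=\sum a_i-\sum b_j$, and
\[ N_\Theta(\vec z)=\#\big\{\vec x\in\Z^m \,\big|\, |x_i|\leq e^{a_i},\ \|\bth_j\vec x\|\leq e^{-b_j}\text{ for all }i,j\big\}. \]
Clearly, $N_\Theta(\vec z)\asymp\#(\La_\Theta\cap\cB(\vec a,-\vec b))$. Given another such point $\vec w=(\vec a',\vec b')$, set
\begin{equation} \label{eq:nu}
\nu(\vec z,\vec w)=\sup_{t\geq0}\Big(t-\sum_{i=1}^m(a_i+t-a'_i)^+-\sum_{j=1}^n\big(b'_j-(b_j-t)^+\big)^+\Big),
\end{equation}
where $u^+=\max(u,0)$. The same notation is used with $m$ and $n$ interchanged. Notice that $\nu(s\vec z,s\vec w)=s\nu(\vec z,\vec w)$ for $s>0$, that $\nu(\vec z,\vec w)\leq|\vec w|$, and that $\nu(\vec z,\cdot)$ is $d$-Lipschitz.

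\begin{proposition} \label{prop:counting}
The following statements hold, with constants depending only on $d$.

\textup{(a)} $N_{\tr\Theta}(\tr{\vec w})\asymp e^{-\Delta(\vec w)}N_\Theta(\vec w)$. In particular, $N_\Theta(\vec w)\gg e^{\Delta(\vec w)}$.

\textup{(b)} If $N_\Theta(\vec z)>1$, then $N_\Theta(\vec w)\gg e^{\nu(\vec z,\vec w)}$.

\textup{(c)} A point $\vec w$ with positive coordinates belongs to $\cS(\Theta)$ if and only if
\[ F_\Theta(\vec w):=\limsup_{s\to+\infty}\frac{\ln N_\Theta(s\vec w)}{s}>0. \]
\end{proposition}

\begin{proof}
Statement (a) follows from \eqref{eq:dual} and \eqref{eq:count}. Next, let us cut $\cB(\vec a,-\vec b)$ into boxes whose difference sets lie in $\cB(\vec a',-\vec b')$. The pigeonhole principle gives
\begin{equation} \label{eq:pigeonhole}
N_\Theta(\vec w)\gg N_\Theta(\vec z)\exp\Big(-\sum(a_i-a'_i)^+-\sum(b'_j-b_j)^+\Big).
\end{equation}
If $\vec x\neq0$ is counted by $N_\Theta(\vec z)$, then its multiples $k\vec x$, $0\leq k\leq e^t$, are counted at the point with coordinates $a_i+t$, $(b_j-t)^+$. Applying \eqref{eq:pigeonhole} to this point we get (b).

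If $\vec w\in\cS(\Theta)$, the multiples of the solutions in Definition \ref{def:cone} show that $F_\Theta(\vec w)\geq\e$. Conversely, let $F_\Theta(\vec w)>0$. By \eqref{eq:pigeonhole} the function $F_\Theta$ is also positive at the point with coordinates $a'_i-\e$, $b'_j+\e$ for small $\e$. Hence $\vec w\in\cS(\Theta)$.
\end{proof}

\section{Gluing approximations together} \label{sec:gluing}

Let $\cM$ be either the torus of matrices or the space of unimodular lattices in $\R^d$, and let $\mu$ be its Haar probability measure. Suppose we are given continuous functions $D_k:\cM\to\R_{\geq0}$, $k=1,2,\ldots$ In our applications $D_k$ will measure the unwanted approximations at the $k$-th scale.

\begin{definition}
A sequence of pairs $(\mu_r,O_r)$ is called \emph{admissible} if the $\mu_r$ are probability measures which are absolutely continuous with respect to $\mu$ and converge weakly to $\mu$, the $O_r$ are open sets with $\mu_r(O_r)=1$, and
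\[ \sup_{r,k}\ k^{-d}\int D_k\,d\mu_r<\infty. \]
\end{definition}

\begin{proposition} \label{prop:gluing}
For any nonempty countable family of admissible sequences there is a point $\xi\in\cM$ such that $D_k(\xi)=O(k^{d+2})$ and, for each sequence of the family, $\xi$ belongs to $O_r$ for infinitely many $r$. This point can be chosen outside any given countable union of closed $\mu$-null sets.
\end{proposition}

\begin{proof}
By weak convergence $\int D_k\,d\mu\ll k^d$. Choose $c_k\in[k^{d+2},k^{d+2}+1]$ with $\mu\{D_k=c_k\}=0$ and put $G_k=\{D_k\leq c_k\}$. By Markov's inequality $\mu(\cM\setminus G_k)\ll k^{-2}$, so the closed set $G=\bigcap_{k\geq k_0}G_k$ has positive measure for some $k_0$. Let $\cK\subseteq G$ be the support of the restriction of $\mu$ to $G$.

Consider an admissible sequence and an open ball $U$ centered at a point of $\cK$ with $\mu(\partial U)=0$. Then $\eta=\mu(U\cap G)>0$. Markov's inequality gives a $k_1>k_0$ such that
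\[ \sum_{k>k_1}\mu_r(\cM\setminus G_k)<\eta/2\quad\text{ for all }r. \]
The set $U\cap G_{k_0}\cap\ldots\cap G_{k_1}$ has $\mu$-null boundary, so its $\mu_r$-measure tends to a limit which is at least $\eta$. Therefore $\mu_r(U\cap O_r\cap G)>0$ for all large $r$. By absolute continuity $\mu(U\cap O_r\cap G)>0$, whence $U\cap O_r$ meets $\cK$.

Thus, for every $r_0$ the set $\cK\cap\bigcup_{r\geq r_0}O_r$ is open and dense in $\cK$. So is the complement in $\cK$ of any closed null set. Baire's theorem completes the proof.
\end{proof}

In view of the last assertion, all the matrices constructed below can be taken with algebraically independent entries.

\section{Random matrices and random lattices} \label{sec:random}

Let $\Gamma\subset\Z^m$ be a lattice with a basis $\vec u_1,\ldots,\vec u_p$, and let $\overline\Gamma=\R\Gamma\cap\Z^m$. We assume that the index $P=[\overline\Gamma:\Gamma]$ is either $1$ or a prime. For $\vec x\in\overline\Gamma$ denote by $\vec c(\vec x)\in\Q^p$ the vector of its coordinates in this basis. Define the \emph{mass} of $\vec x$ by $\varkappa(\vec x)=1$ if $\vec x\in\Gamma$, and by $\varkappa(\vec x)=1/P$ otherwise.

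Given $\e_1,\ldots,\e_n\in(0,1]$, let us choose the rows of $\Theta$ independently, with $\bth_j$ uniformly distributed in
\begin{equation} \label{eq:model}
\big\{\bth\in(\R/\Z)^m \,\big|\, \|\bth\vec u_k\|\leq\e_j/2,\ k=1,\ldots,p\big\}.
\end{equation}
The law of $\bth_j$ is absolutely continuous. It is invariant under the annihilator $\Gamma^\bot$ of $\Gamma$ in $(\R/\Z)^m$, so its Fourier coefficients vanish outside $\Gamma$. Consequently, the law of $\Theta$ tends weakly to $\mu$ as the length of the shortest nonzero vector of $\Gamma$ tends to infinity.

\begin{proposition} \label{prop:first_moment}
For any finite $\cX\subset\Z^m$ and any $\delta_1,\ldots,\delta_n\in(0,1]$ the expected number of $\vec x\in\cX$ with $\|\bth_j\vec x\|\leq\delta_j$, $j=1,\ldots,n$, is
\begin{equation} \label{eq:first_moment}
\ll1+\#\cX\prod_{j=1}^n\delta_j+\sum_{\substack{\vec x\in\cX\cap\overline\Gamma\\|\vec c(\vec x)|\geq1}}\varkappa(\vec x)\prod_{j=1}^n\rho_j(\vec x),
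\end{equation}
where the constant depends only on $d$ and
\[ \rho_j(\vec x)=\min\Big(1,\frac{\delta_j}{\min(1,\e_j|\vec c(\vec x)|)}\Big). \]
\end{proposition}

\begin{proof}
Let $\vec x\neq0$ and let $\pi_j$ be the probability that $\|\bth_j\vec x\|\leq\delta_j$. The vector $\vec v=(\bth_j\vec u_k)_{k\leq p}$ is uniform in $[-\e_j/2,\e_j/2]^p$ modulo $1$. For fixed $\vec v$ the row $\bth_j$ is uniform in a coset of $\Gamma^\bot$. We distinguish three cases.

If $\vec x\notin\overline\Gamma$, the character $\bth\mapsto\bth\vec x$ maps $\Gamma^\bot$ onto $\R/\Z$. Hence $\pi_j\leq2\delta_j$.

If $\vec x\in\Gamma$, then $\bth_j\vec x=\langle\vec c,\vec v\rangle$ with $\vec c=\vec c(\vec x)$. Fix all the coordinates of $\vec v$ but the one with the largest $|c_k|$. Then $\langle\vec c,\vec v\rangle$ is uniform in an interval of length $\e_j|\vec c|$, so
\[ \pi_j\ll\min\big(1,\delta_j+\delta_j/(\e_j|\vec c|)\big). \]

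If $\vec x\in\overline\Gamma\setminus\Gamma$, then for fixed $\vec v$ the number $\bth_j\vec x$ is uniform in a coset of $P^{-1}\Z/\Z$. For $\delta_j\geq1/(2P)$ this gives $\pi_j\leq4\delta_j$. For smaller $\delta_j$ it shows that $\pi_j$ is at most $P^{-1}$ times the probability of $\|\bth_j(P\vec x)\|\leq P\delta_j$. By the previous case
\[ \pi_j\ll P^{-1}\min\big(1,P\delta_j+\delta_j/(\e_j|\vec c|)\big). \]

Thus, $\pi_j\ll\delta_j+\varkappa\rho_j$ for each nonzero $\vec x\in\overline\Gamma$. Since $\delta_j\leq\rho_j$ and $\varkappa\leq1$, we get $\prod\pi_j\ll\prod\delta_j+\varkappa\prod\rho_j$. Now we sum over $\cX$, observing that the points with $|\vec c(\vec x)|<1$ have total mass $O(1)$.
\end{proof}

To deal with submatrices we need lattices $\Gamma$ none of whose coordinate sections has a short vector. For $K\subseteq\{1,\ldots,m\}$ put $\Gamma_K=\{\vec x\in\Gamma \mid x_i=0\text{ for }i\in K\}$.

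\begin{proposition} \label{prop:balanced}
Let $1\leq p\leq m$. For some arbitrarily large $A$ there is a lattice $\Gamma\subset\Z^m$ of rank $p$ with the following properties, the constants being independent of $A$.

\textup{(a)} If $p<m$, then $\Gamma=\overline\Gamma$. If $p=m$, then $\Gamma$ has prime index $A^p$ in $\Z^m$.

\textup{(b)} If $\#K\leq p$, then $\Gamma_K$ has rank $p-\#K$. If $\#K<p$, then its nonzero vectors have length $\gg A^{p/(p-\#K)}$.

\textup{(c)} $\Gamma$ has a basis for which $|\vec x|\asymp A|\vec c(\vec x)|$ on $\overline\Gamma$.
\end{proposition}

\begin{proof}
It suffices to get (a), (b) and $\det\Gamma\ll A^p$. Indeed, all the successive minima of $\Gamma$ are then $\asymp A$, and a reduced basis satisfies (c).

Let $p=m$. Take a large prime $P=A^m$ and put $\Gamma=\{\vec x \mid \langle\vec g,\vec x\rangle\equiv0\pmod P\}$. Fix a small $\eta>0$. There are $O(\eta P)$ nonzero integer vectors which, for some $l$, have at most $l$ nonzero coordinates and length at most $\eta P^{1/l}$. None of them vanishes modulo $P$, so each lies in $\Gamma$ for a proportion $1/P$ of the residues $\vec g$. Hence some $\vec g\not\equiv0$ excludes them all.

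Let $p<m$. Put $q=m-p$ and $D=p!$. Consider $q\times m$ matrices $Y(t)$ over $\Z[t]$ with entries of degree at most $D$. We require all the $q\times q$ minors to be nonzero. We also require, for each submatrix $Y'$ consisting of $l>q$ columns, that the equation $Y'\vec x=0$ have no nonzero polynomial solutions of degree less than $e_l=qD/(l-q)$.

The latter requirement says that a linear system with $le_l$ unknowns and $q(e_l+D)=le_l$ equations has nonzero determinant. Let us check that this determinant is not identically zero as a polynomial in the coefficients of $Y'$. Identify $\Q^l$ with the polynomials in $z$ of degree less than $l$. The expression $\sum_i(-1)^if^{(i)}g^{(l-1-i)}$ does not depend on $z$ and defines a nondegenerate pairing on them. Put $u=t^{D/(l-q)}$, and let the rows of $Y'$ be the pairings with $z^k(z-u)^{l-q}$, $0\leq k<q$. Evaluating at $z=u$ and comparing dimensions, we see that the kernel of $Y'$ consists of the multiples of $(z-u)^q$. A nonzero polynomial multiple has degree at least $e_l$ in $t$, as required. So some matrix $Y$ meets all the requirements.

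Take a minimal basis (see \cite{forney}) of the $\Q[t]$-module of solutions to $Y'\vec x=0$, with integer coefficients. This means that its leading coefficient vectors are linearly independent and its maximal minors are coprime. These minors are proportional, up to signs, to the complementary minors of $Y'$. So the degrees of the $l-q$ basis vectors add up to at most $qD$, and hence are all equal to $e_l$.

Now substitute a large integer $N$ for $t$. By coprimality the basis generates a sublattice of bounded index in $\ker Y'(N)\cap\Z^l$. By the independence of the leading coefficients all nonzero vectors of this kernel have length $\gg N^{e_l}$. We put $\Gamma=\ker Y(N)\cap\Z^m$ and $A^p=N^{qD}$. Then (a) and (b) hold, and $\det\Gamma\ll A^p$ by Hadamard's inequality for the rows of $Y(N)$.
\end{proof}

We turn to arbitrary lattices. Denote by $S_p(\btau)$ the sum of the $p$ largest coordinates of $\btau$.

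\begin{proposition} \label{prop:random_lattice}
Let $1\leq p\leq d-1$, $\btau\in\cT$, and $h>-S_p(\btau)$. There are absolutely continuous probability measures $\mu_r$ on the space of unimodular lattices, converging weakly to $\mu$, such that $\mu_r$-almost surely
\begin{equation} \label{eq:lattice_target}
L_p(\La,r\btau)\leq rh+O(1),
\end{equation}
and for all $\btau'\in\cT$, $t\in\R$
\begin{equation} \label{eq:lattice_moment}
\E\,\#\big(\La\cap e^t\cB(\btau')\big)\ll1+e^{pt-rh-S_p(r\btau-\btau')}+e^{dt}.
\end{equation}
The constants do not depend on $r$, $\btau'$, $t$.
\end{proposition}

\begin{proof}
Let $H$ be the group of block upper triangular matrices with diagonal blocks in $\mathrm{SL}_p(\R)$ and $\mathrm{SL}_{d-p}(\R)$. Let $\La_0$ be distributed according to the $H$-invariant probability measure on $H\Z^d$. Then $\La_0\cap\R^p$ and the projection of $\La_0$ to $\R^{d-p}$ are Haar distributed unimodular lattices. For fixed values of these two lattices, the lift of each nonzero vector of the projection is uniform modulo $\La_0\cap\R^p$. Averaging over the lifts and applying Siegel's mean value theorem \cite{siegel} to both lattices, we get
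\begin{equation} \label{eq:siegel}
\E\,\#(\La_0\cap C)\leq1+\vol_p(C\cap\R^p)+\vol_d(C)
\end{equation}
for each symmetric convex body $C$. For a block of size $1$ Siegel's theorem is replaced by the inequality $\sum_{k\neq0}f(k)\leq\int f$. It holds for even $f\geq0$ non-increasing on $\R_{\geq0}$, and hence, by Brunn's theorem, for the volumes of parallel sections of $C$.

Let $D_{\btau}$ be the diagonal matrix with entries $e^{\tau_i}$. Let $a(u)$ be the diagonal matrix with $p$ entries $e^{u/p}$ followed by $d-p$ entries $e^{-u/(d-p)}$. Fix a small compact ball in $\mathrm{SL}_d(\R)$ on which no $p\times p$ minor of the first $p$ columns vanishes. Choose $g$ in this ball according to Haar measure, independently of $\La_0$. We define $\mu_r$ as the law of
\[ \La=M_r\La_0,\qquad M_r=D_{r\btau}\,g\,a(rh). \]
It is absolutely continuous because of the averaging over $g$. By the choice of the ball,
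\begin{equation} \label{eq:height}
\big|D_{-\btau'}M_r(\vec e_1\wedge\ldots\wedge\vec e_p)\big|\asymp e^{rh+S_p(r\btau-\btau')},
\end{equation}
where $\vec e_1,\ldots,\vec e_d$ is the standard basis. For $\btau'=r\btau$ this gives \eqref{eq:lattice_target} by \eqref{eq:compound}. Combined with \eqref{eq:siegel} for $C=M_r^{-1}e^t\cB(\btau')$, it gives \eqref{eq:lattice_moment}.

It remains to prove the convergence. Let $U\subset H$ be the subgroup with identity diagonal blocks. We use the equidistribution of expanding horospheres (see \cite{kleinbock_margulis}, Section 2): if $w\in U$ has a bounded compactly supported density, then for each fixed lattice $\La_1$ the law of $a(u)w\La_1$ tends to $\mu$ as $u\to+\infty$. The law of $\La_0$ is $U$-invariant, so the law of $a(u)\La_0$ tends to $\mu$ as well.

For fixed $g$ write $M_r\in k_r\,a(u_r)H$ with $k_r\in\mathrm{SO}_d(\R)$. By \eqref{eq:height} with $\btau'=0$ we have
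\[ u_r=r(h+S_p(\btau))+O(1)\to+\infty. \]
Since $\mathrm{SO}_d(\R)$ is compact and preserves $\mu$, the law of $M_r\La_0$ tends to $\mu$ for each $g$. Hence $\mu_r\to\mu$.
\end{proof}

\section{Transference inequalities for all weights} \label{sec:weights}

Let $\beta$ and $\beta^\ast$ be the classical regular exponents of $\Theta$ and $\tr\Theta$. Dyson's theorem \cite{dyson} states that
\begin{equation} \label{eq:dyson}
\beta^\ast\geq\frac{n\beta+n-1}{(m-1)\beta+m}\,.
\end{equation}
It was extended to any fixed weights by S.~Chow, A.~Ghosh, L.~Guan, A.~Marnat and D.~Simmons \cite{cggms}, and their inequality was improved by German \cite{german_weights}. Proposition \ref{prop:counting} also relates different weights to each other. We now show that it gives every relation there is.

\begin{proposition} \label{prop:growth}
Let $Z\subset\R_{>0}^m\times\R_{>0}^n$ and $Z'\subset\R_{>0}^n\times\R_{>0}^m$ be countable sets, not both empty. Define $F(\vec w)$ as the supremum of the numbers
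\[ 0,\qquad\Delta(\vec w),\qquad\nu(s\vec z,\vec w),\qquad\Delta(\vec w)+\nu(s\vec z',\tr{\vec w}) \]
over all $\vec z\in Z$, $\vec z'\in Z'$, $s>0$. Then $F=F_\Theta$ for some $\Theta$.
\end{proposition}

\begin{proof}
The function $F$ is finite, homogeneous and Lipschitz on the nonnegative orthant. Put
\[ D_k(\Theta)=\sum_{\vec w}e^{-F(\vec w)}\max_{0\leq p\leq d}e^{-L_p(\La_\Theta,(\vec a',-\vec b'))}\asymp\sum_{\vec w}e^{-F(\vec w)}N_\Theta(\vec w), \]
where $\vec w=(\vec a',\vec b')$ runs through the $O(k^{d-1})$ nonnegative integer points with $|\vec w|=k$. This is a continuous function of $\Theta$.

Let $\vec z=(\vec a,\vec b)\in Z$ and let $r$ be large. Choose a vector $\vec u\in\Z^m$ whose coordinates are distinct primes with $e^{ra_i}/2<u_i<e^{ra_i}$. The lattice $\Gamma=\Z\vec u$ has index $1$ in $\overline\Gamma$ if $m\geq2$, and prime index if $m=1$. Let $\mu_r$ be the law \eqref{eq:model} with $\e_j=e^{-rb_j}$, and let $O_r$ be given by the inequalities $\|\bth_j\vec u\|<\e_j$. Then $N_\Theta(r\vec z)>1$ on $O_r$.

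We estimate $\E N_\Theta(\vec w)$ by Proposition \ref{prop:first_moment}, with $\cX$ the set of integer points of the box $|x_i|\leq e^{a'_i}$ and with $\delta_j=e^{-b'_j}$. For $t=0,1,\ldots$ the points $c\vec u\in\overline\Gamma$ with $e^t\leq|c|<e^{t+1}$ have total mass $O(e^t)$. They can lie in $\cX$ only if $ra_i+t\leq a'_i+1$ for all $i$, and they satisfy
\[ \rho_j\leq\exp\Big(-\big(b'_j-(rb_j-t)^+\big)^+\Big). \]
So each of the $O(1+|\vec w|)$ possible values of $t$ contributes $O(e^{\nu(r\vec z,\vec w)})$ to \eqref{eq:first_moment}. Therefore
\begin{equation} \label{eq:EN}
\E N_\Theta(\vec w)\ll(1+|\vec w|)e^{F(\vec w)},
\end{equation}
and the sequence $(\mu_r,O_r)$ is admissible. For $\vec z'\in Z'$ we apply the same construction to $\tr\Theta$. By Proposition \ref{prop:counting}(a) we get \eqref{eq:EN} again.

Let $\Theta$ be given by Proposition \ref{prop:gluing}. Then
\[ \ln N_\Theta(\vec w)\leq F(\vec w)+O(\ln(2+|\vec w|)) \]
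at integer points, and by \eqref{eq:pigeonhole} everywhere. Hence $F_\Theta\leq F$. On the other hand, for each $\vec z\in Z$ we have $N_\Theta(r\vec z)>1$ for infinitely many $r$, and the same is true for $\tr\Theta$ and each $\vec z'\in Z'$. By Proposition \ref{prop:counting}(a),(b) this gives $F_\Theta\geq F$.
\end{proof}

\begin{theorem} \label{t:weights}
Let $\cS\subseteq\R_{>0}^m\times\R_{>0}^n$ and $\cS'\subseteq\R_{>0}^n\times\R_{>0}^m$ be open cones. A matrix $\Theta$ with
\[ \cS(\Theta)=\cS\qquad\text{ and }\qquad\cS(\tr\Theta)=\cS' \]
exists if and only if the following conditions hold for all $\vec w$ with positive coordinates, both for the pair $(\cS,\cS')$ and for the pair $(\cS',\cS)$:

\textup{(i)} if $\Delta(\vec w)>0$, then $\vec w\in\cS$;

\textup{(ii)} if $\vec z\in\cS$ and $\nu(\vec z,\vec w)>0$, then $\vec w\in\cS$;

\textup{(iii)} if $\vec z\in\cS$ and $\nu(\vec z,\vec w)>\Delta(\vec w)$, then $\tr{\vec w}\in\cS'$.
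\end{theorem}

\begin{proof}
By Proposition \ref{prop:counting} we have $\vec w\in\cS(\Theta)$ exactly when $F_\Theta(\vec w)>0$, and $\tr{\vec w}\in\cS(\tr\Theta)$ exactly when $F_\Theta(\vec w)>\Delta(\vec w)$. The same Proposition gives $F_\Theta\geq\Delta$, and $F_\Theta\geq\nu(\vec z,\cdot)$ for $\vec z\in\cS(\Theta)$. So the conditions are necessary.

Suppose they hold. Apply Proposition \ref{prop:growth} to countable dense subsets $Z\subset\cS$ and $Z'\subset\cS'$, which are nonempty by (i). If $F(\vec w)>0$, then $\vec w\in\cS$ by (i), by (ii), or by (iii) for the pair $(\cS',\cS)$. Conversely, let $\vec w=(\vec a',\vec b')\in\cS$. Since $\cS$ is open, there is a point $\vec z=(\vec a,\vec b)\in Z$ with $a_i<a'_i$ and $b_j>b'_j$ for all $i$, $j$. Taking a small $t>0$ in \eqref{eq:nu} we get $F(\vec w)\geq\nu(\vec z,\vec w)>0$. Thus, $\cS(\Theta)=\cS$.

The same argument with the roles of the cones reversed shows that $F(\vec w)>\Delta(\vec w)$ if and only if $\tr{\vec w}\in\cS'$. Hence $\cS(\tr\Theta)=\cS'$.
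\end{proof}

Condition (i) is Dirichlet's theorem. To recover Dyson's, take $a_i=1$, $b_j=\gamma<\beta$, $a'_i=1+t$, $b'_j=\gamma-t$. Then $\nu(\vec z,\vec w)\geq t$, and (iii) applies for $0\leq t<(n\gamma-m)/(d-1)$. It gives $\beta^\ast\geq(1+t)/(\gamma-t)$, which turns into \eqref{eq:dyson} in the limit.

Here is a sample application. A matrix is \emph{very well approximable} with weights $\vec w\in\cW$ if its exponent with these weights exceeds $1$, i.e. if $\vec w\in\cS(\Theta)$. The set of such weights is always open.

\begin{corollary}
For every nonempty open $U\subseteq\cW$ there is a matrix which is very well approximable with weights $\vec w$ if and only if $\vec w\in U$.
\end{corollary}

\begin{proof}
Given $\vec u\in U$ and a small $\eta>0$, subtract $\eta$ from the first $m$ coordinates of $\vec u$ and add $\eta$ to the last $n$. The resulting point $\vec z=(\vec a,\vec b)$ satisfies $\nu(\vec z,\vec u)\geq\eta$.

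Suppose that $\Delta(\vec w)=0$ and that the expression under the supremum in \eqref{eq:nu} is positive for some $t$. The $d$ numbers whose positive parts are subtracted there add up to $-d\eta+mt+\sum\min(t,b_j)$. This sum is less than $t$, so $t<d\eta$. Then each of these numbers is at most $2d\eta$ in absolute value, and $|\vec w-\vec z|\leq3d\eta$.

Hence, if $\eta$ is small enough, the open set of the $\vec w\in\cW$ with $\sup_{s>0}\nu(s\vec z,\vec w)>0$ contains $\vec u$ and is contained in $U$. Countably many such sets cover $U$. We apply Proposition \ref{prop:growth} to the corresponding points $\vec z$, with $Z'=\varnothing$.
\end{proof}

\section{Transference inequalities for submatrices} \label{sec:submatrices}

In this Section the weights are equal. Write $L_p(\Theta,s)$ for $L_p(\La_\Theta,\btau)$ with $\tau_1=\ldots=\tau_m=s$, $\tau_{m+1}=\ldots=\tau_d=0$, and put
\[ \phi_p(\Theta)=\limsup_{s\to+\infty}\frac{-L_p(\Theta,s)}{s}\,,\qquad p=0,\ldots,d. \]
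Then $\phi_0=0$ and $\phi_d=m$. The other $\phi_p$ are the regular intermediate exponents $\gb_p$ of \cite{german_split} in another normalization. Indeed, the relation between $\gb_p$ and $\bPsi_p$ proved there becomes, after rescaling the box,
\[ \phi_p=\min(p,m)-\frac1{1+\gb_p}\,,\qquad p=1,\ldots,d-1. \]
From \eqref{eq:dual} we get
\begin{equation} \label{eq:transposition}
L_p(\tr\Theta,s)=L_{d-p}(\Theta,s)+(m-p)s+O(1),\qquad\phi_p(\tr\Theta)=\phi_{d-p}(\Theta)+p-m.
\end{equation}

For nonempty $I\subseteq\{1,\ldots,m\}$ and $J\subseteq\{1,\ldots,n\}$ let $\Theta^{I,J}$ be the submatrix with columns from $I$ and rows from $J$.

\begin{theorem} \label{t:submatrices}
Let real numbers $\phi_p^{I,J}$ be given for all nonempty $I$, $J$ and $0\leq p\leq\#I+\#J$. A matrix $\Theta$ with $\phi_p(\Theta^{I,J})=\phi_p^{I,J}$ for all $I$, $J$, $p$ exists if and only if the following conditions hold for all $I$, $J$, with $m'=\#I$ and $d'=\#I+\#J$.

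\textup{(i)} We have $\phi_0^{I,J}=0$, $\phi_{d'}^{I,J}=m'$, $\phi_p^{I,J}\leq\min(p,m')$, and both sequences
\[ \frac{\phi_p^{I,J}}{p}\quad(1\leq p\leq d'),\qquad\frac{m'-\phi_p^{I,J}}{d'-p}\quad(0\leq p\leq d'-1) \]
are non-increasing.

\textup{(ii)} For $j\notin J$ and $0\leq p\leq d'$ we have
\[ \phi_p^{I,J\cup\{j\}}\leq\phi_p^{I,J}\leq\phi_{p+1}^{I,J\cup\{j\}}. \]

\textup{(iii)} For $i\notin I$ and $0\leq p\leq d'$ we have
\[ \phi_{p+1}^{I\cup\{i\},J}-1\leq\phi_p^{I,J}\leq\phi_p^{I\cup\{i\},J}. \]
\end{theorem}

The monotonicity of the second sequence in (i) is the chain into which Dyson's inequality is split in \cite{german_split}, and that of the first one is the same chain for the transpose. The substitution \eqref{eq:transposition} preserves (i) and interchanges (ii) and (iii).

\begin{proof}
\emph{Necessity.} For $s\geq0$ all the successive minima in question lie in $[e^{-s},1]$. Together with the convexity of $L_p$ in $p$ and with \eqref{eq:minkowski}, this gives (i).

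Let $\La$ and $\La^+$ be the lattices of $\Theta^{I,J}$ and $\Theta^{I,J\cup\{j\}}$. We measure multivectors as in \eqref{eq:compound}. Forgetting a coordinate maps $\La^+$ onto $\La$, and the kernel is generated by a coordinate vector $\vec e$ of norm $1$. If we lift a nonzero element of $\wedge^p(\La)$ and multiply it by $\vec e$, we get an element of $\wedge^{p+1}(\La^+)$ of the same norm. This proves the second inequality in (ii).

Now let $\vec Z\in\wedge^p(\La^+)$ be nonzero. If its projection is nonzero, it is an element of $\wedge^p(\La)$ of no greater norm. Otherwise $\vec Z=\vec Z_1\wedge\vec e$, where $\vec Z_1$ projects to a nonzero element of $\wedge^{p-1}(\La)$ having the same norm as $\vec Z$. Since $p-1<d'$ and $\La$ contains $d'$ independent vectors of norm at most $1$, the product of this element with one of them is nonzero. This proves the first inequality in (ii). Finally, (iii) follows by transposition.

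\emph{Sufficiency.} Put
\[ D_k(\Theta)=\sum_{I',J',l}\exp\big(-L_l(\Theta^{I',J'},k)-k\phi_l^{I',J'}\big). \]
Fix $I$, $J$, an index $p$ with $1\leq p\leq\#I$, and a rational $f$ with $0<f<\phi_p^{I,J}$. We shall construct an admissible sequence and numbers $s_r\to\infty$ such that
\begin{equation} \label{eq:sub_target}
L_p(\Theta^{I,J},s_r)\leq-fs_r+O(1)\quad\text{ on }O_r.
\end{equation}
This will be enough. Indeed, by \eqref{eq:transposition} transposition changes $D_k$ by a bounded factor and turns an index $p>\#I$ into an index less than $\#J$, so the construction covers such $p$ too. For the matrix given by Proposition \ref{prop:gluing} the bound on $D_k$ then yields $\phi_p(\Theta^{I,J})\leq\phi_p^{I,J}$, and \eqref{eq:sub_target} yields the opposite inequality.

Take lattices $\Gamma\subset\Z^I\subseteq\Z^m$ of rank $p$ from Proposition \ref{prop:balanced}, with $A=A_r\to\infty$. As $f<p$, we can define $s=s_r$ and $\e$ by
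\[ A=e^{s(1-f/p)},\qquad\e=e^{-sf/p}=Ae^{-s}. \]
Let $\mu_r$ be the law \eqref{eq:model} with $\e_j=\e$ for $j\in J$ and $\e_j=1$ otherwise. Let $O_r$ be given by the inequalities $\|\bth_j\vec u_l\|<\e_j$. The basis vectors of $\Gamma$ show that \eqref{eq:sub_target} holds.

It remains to estimate $\E D_k$. Fix $I'$, $J'$ and put
\[ m'=\#I',\qquad n'=\#J',\qquad d'=m'+n',\qquad\phi'_l=\phi_l^{I',J'}. \]
For $-k\leq t\leq0$ let $N(t)$ be the number of $\vec x\in\Z^{I'}$ with $|\vec x|\leq e^{k+t}$ and $\|\bth_j\vec x\|\leq e^t$ for $j\in J'$. We claim that for some $q$ with $1\leq q\leq d'-1$
\begin{equation} \label{eq:claim}
\E N(t)\ll k\big(1+e^{qt+k\phi'_q}+e^{d't+m'k}\big),
\end{equation}
uniformly in $r$, $k$, $t$.

Apply Proposition \ref{prop:first_moment} with $\delta_j=e^t$ for $j\in J'$ and $\delta_j=1$ otherwise. The second term of \eqref{eq:first_moment} is $O(e^{d't+m'k})$. To treat the sum, set
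\[ p_1=p-\#(I\setminus I'),\qquad f_1=f-\#(I\setminus I'),\qquad n_1=\#(J\cap J'). \]
In this sum $\rho_j=e^t$ for $j\in J'\setminus J$, while for $j\in J\cap J'$ Proposition \ref{prop:balanced}(c) gives
\[ \rho_j(\vec x)\ll e^t+\min(1,e^{s+t}/|\vec x|). \]
If $p_1\leq0$, the sum is empty. If $n_1=0$, it is dominated by the second term. In both cases \eqref{eq:claim} holds with any $q$.

Suppose that $p_1\geq1$ and $n_1\geq1$, and put $q=p_1+n'-n_1$. Since $p_1\leq\#(I\cap I')$, we have $1\leq q\leq d'-1$. Furthermore,
\[ \prod_j\rho_j(\vec x)\ll e^{n't}+e^{(n'-n_1)t}\min(1,e^{s+t}/|\vec x|)^{n_1}, \]
and the contribution of $e^{n't}$ is again dominated by the second term. By Proposition \ref{prop:balanced}(a),(b) the nonzero points of $\overline\Gamma\cap\Z^{I'}$ of length at most $R$ have total mass
\[ \ll R^{p_1}A^{-p}=R^{p_1}e^{-(p_1-f_1)s}. \]
Let us group the points according to the inequalities $e^{t+u-1}<|\vec x|\leq e^{t+u}$, $u=0,\ldots,k$. The remaining contribution of the $u$-th group is $O(e^{qt+g(u)})$, where, as $f_1<p_1$,
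\begin{equation} \label{eq:g}
g(u)=p_1u-(p_1-f_1)s-n_1(u-s)^+\leq f_1\min(u,s)+(q-n')(u-s)^+.
\end{equation}
Repeated use of (ii) and (iii) gives
\[ f_1<\phi_p^{I,J}-\#(I\setminus I')\leq\phi_{p_1}^{I\cap I',J}\leq\phi_{p_1}^{I\cap I',J\cap J'}\leq\phi_q^{I\cap I',J'}\leq\phi'_q. \]
By (i) we also have $\phi'_q\geq qm'/d'\geq\max(0,q-n')$. So \eqref{eq:g} implies that $g(u)\leq u\phi'_q\leq k\phi'_q$, which proves \eqref{eq:claim}.

Now we apply Proposition \ref{prop:tent} in dimension $d'$, with $v=m'k$ and with the break point $(q,-k\phi'_q)$. By (i) the function $\ell$ is convex, both its slopes lie in $[-k,0]$, and $\ell(l)\geq-k\phi'_l$ for all $l$. Therefore $\E D_k\ll k$, and the sequence is admissible.
\end{proof}

If we keep only the pair $I=\{1,\ldots,m\}$, $J=\{1,\ldots,n\}$ throughout the proof, then (ii) and (iii) are not used. So (i) alone describes the joint spectrum of $\gb_1,\ldots,\gb_{d-1}$ for all $m$ and $n$. For $m=1$ this description is due to Roy \cite{roy_spectrum}.

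\section{Transference inequalities for all rays} \label{sec:rays}

Successive minima as functions on the whole of $\cT$ were studied by German \cite{german_multi}, who used them to split the transference theorems for weighted exponents and for exponents of lattices, and recently by Roy \cite{roy_multi}. For the spectrum of a single lattice exponent see the papers by N.~Moshchevitin \cite{moshchevitin} and German \cite{german_spectrum}. Our last result describes all the exponents $\bPsi_p$ along any family of rays, finite or infinite. Set
\[ c_{pq}=\min\Big(\frac qp\,,\frac{d-q}{d-p}\Big),\qquad1\leq p,q\leq d-1. \]

\begin{theorem} \label{t:rays}
Let $\cR\subseteq\cT$ be any cone containing the origin, and let $f_1,\ldots,f_{d-1}:\cR\to\R_{\leq0}$ be positively homogeneous of degree $1$. A unimodular lattice $\La$ with $\bPsi_p(\La,\btau)=f_p(\btau)$ for all $p$ and all $\btau\in\cR$ exists if and only if
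\begin{equation} \label{eq:all_rays}
f_q(\btau')\leq c_{pq}\big(f_p(\btau)+S_p(\btau-\btau')\big)
\end{equation}
for all $p$, $q$ and all $\btau,\btau'\in\cR$.
\end{theorem}

\begin{proof}
For $\btau,\btau'\in\cT$ relation \eqref{eq:compound} gives
\begin{equation} \label{eq:lipschitz}
L_p(\La,\btau')\leq L_p(\La,\btau)+S_p(\btau-\btau')+O(1).
\end{equation}
By convexity and \eqref{eq:minkowski} we have $L_q(\La,\btau')\leq c_{pq}L_p(\La,\btau')+O(1)$. These two inequalities prove the necessity.

Suppose that \eqref{eq:all_rays} holds. The case $p=q$ shows that each $f_p$ is Lipschitz and, with $\btau'=0$, that $f_p(\btau)\geq-S_p(\btau)$. Fix a maximal $1$-separated subset of $\cR$ and put
\[ D_k(\La)=\sum_{\btau'}\sum_{q=1}^{d-1}e^{f_q(\btau')-L_q(\La,\btau')}, \]
where $\btau'$ runs through the $O(k^{d-1})$ points of this subset with $|\btau'|\leq k$.

Take an index $p$, a point $\btau$ from a countable dense subset of $\cR$, and a rational $h>f_p(\btau)$. Let $\mu_r$ be given by Proposition \ref{prop:random_lattice}. Let $O_r$ be given by the inequality $L_p(\La,r\btau)<rh+C$, with $C$ greater than the constant in \eqref{eq:lattice_target}. For $\btau'\in\cR$ put
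\[ h'=\min\big(0,rh+S_p(r\btau-\btau')\big). \]
Then $f_q(\btau')\leq c_{pq}h'$, by \eqref{eq:all_rays} and because $f_q\leq0$. From \eqref{eq:lattice_moment} and Proposition \ref{prop:tent} we get
\[ \E\,e^{-L_q(\La,\btau')}\ll e^{-c_{pq}h'}\leq e^{-f_q(\btau')}. \]
Hence the sequence $(\mu_r,O_r)$ is admissible.

Let $\La$ be given by Proposition \ref{prop:gluing} for all these sequences. The bound on $D_k$ and \eqref{eq:lipschitz} give
\[ L_q(\La,\btau')\geq f_q(\btau')-O(\ln(2+|\btau'|))\quad\text{ for all }\btau'\in\cR, \]
so $\bPsi_q\geq f_q$ on $\cR$. On the other hand, $\bPsi_p(\La,\btau)\leq h$ for each chosen triple $(p,\btau,h)$. Thus, $\bPsi_p=f_p$ on a dense subset of $\cR$. Both functions are Lipschitz, so they coincide.
\end{proof}

For $\btau'=\btau$ and $q=p+1$ inequality \eqref{eq:all_rays} becomes
\[ \frac{\bPsi_{p+1}}{d-p-1}\leq\frac{\bPsi_p}{d-p}\,, \]
which is the form given to the split Dyson inequality in \cite{german_split}. Theorem \ref{t:rays} says that this inequality, its dual, and the Lipschitz condition generate all the relations between the nonpositive homogeneous functions $\bPsi_p(\La,\cdot)$.

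Two questions are not settled here. Our method does not prescribe uniform exponents. Nor have we described the intermediate exponents with $1<p<d-1$ of a matrix for all weights at once. The lattices $\La_\Theta$ contain coordinate vectors, so Theorem \ref{t:rays} does not answer this question.

\end{document}
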